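\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\SF}{\mathbf F}
\newcommand{\cz}{{\underline 0}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Rs}{\mathcal R}
\newcommand{\He}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\mT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
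\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\len}{len}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Tropical Hodge theory for spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every finite thick Tits building a tropical fan whose link is the building. For a projective space this is the Bergman fan of the corresponding matroid. We prove that these fans are homologically smooth and Kähler in every type, and we determine their tropical cohomology and Chow groups.

As a consequence, Kähler fans cannot be classified by $\mT$-stability in any dimension $d\geq2$. Even if one starts with all homologically smooth fans of lower dimension and finitely many of dimension $d$, products, stellar moves and tropical modifications miss infinitely many Kähler fans of dimension $d$.

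The proof attaches a self-dual free resolution to each unitary module over a Hecke algebra. This allows us to deform the order of the building to one, although no building exists for the intermediate values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hodge theory for tropical varieties rests on a supply of good local models. Amini and Piquerez~\cite{AP-smooth,AP-fan} identified the properties that these models should have, and established them for the fans that can be assembled in the same way as Bergman fans of matroids. They ask how far combinatorial Hodge theory extends beyond matroids~\cite[Question~1.1]{AP-fan}, and they raise the problem of classifying the fans with Poincaré duality~\cite{AP-smooth}. We show that Lie theory is a second source of local models, and that it lies beyond the reach of that assembly process in every dimension at least two.

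\subsection{Kähler tropical fans}

A \emph{tropical fan} is a pure dimensional rational fan with nonzero integer weights on its facets, subject to the balancing condition. It is \emph{homologically smooth} if tropical Poincaré duality holds on every open subset of its support. A simplicial tropical fan with positive weights is \emph{Kähler} if it is homologically smooth and quasi-projective, and if the Chow rings of all its star fans satisfy the hard Lefschetz theorem and the Hodge--Riemann relations for every ample class. These are the local models of the Hodge theory in~\cite{AP-tht}.

The main theorem of~\cite{AP-smooth} says that homological smoothness is \emph{$\mT$-stable}: it is preserved by products, by stellar subdivisions and their inverses, and by tropical modifications along homologically smooth divisors. The fans generated from points and the line by these operations are called \emph{quasilinear}. They include Bergman fans, and they are Kähler whenever they are simplicial, quasi-projective and positively weighted.

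\subsection{The fan of a building}

Let $\B$ be a finite thick building of rank $d$, with Coxeter system $(W,S)$ and Coxeter matrix $(m_{ij})$, where $S=\{1,\dots,d\}$. The basic example is the complex of parabolic subgroups of a finite group of Lie type. We do not assume that a group acts, so all finite thick generalized polygons are allowed. Each $i$-panel of $\B$ lies in the same number $q_i+1\geq3$ of chambers. We set
\begin{equation}\label{eq:gamma}
\gamma_{ij}=\sqrt{\frac{q_i+q_j+2\sqrt{q_iq_j}\,\cos(2\pi/m_{ij})}{(q_i+1)(q_j+1)}}\quad\text{if } m_{ij}\geq3,\qquad \gamma_{ij}=0\quad\text{otherwise.}
\end{equation}
Let $N_\R$ be the real vector space with one generator $u_v$ for each vertex $v$ of $\B$, and one relation
\begin{equation}\label{eq:wall}
\sum_{v\,:\ \tau\cup\{v\}\text{ is a chamber}}u_v\;=\;(q_i+1)\sum_{j\neq i}\gamma_{ij}\,u_{\tau_j}
\end{equation}
for each $i\in S$ and each $i$-panel $\tau$. Here $\tau_j$ is the vertex of type $j$ of $\tau$. To each simplex of $\B$ we associate the cone generated by the vectors $u_v$ of its vertices.

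\begin{thm}\label{thm:fan}
These cones form a simplicial fan $\Sigma_\B$ with the same face poset as $\B$. There are a lattice in $N_\R$ and positive weights, both invariant under the type-preserving automorphisms of $\B$, which make $\Sigma_\B$ a quasi-projective tropical fan.
\end{thm}

\subsection{Homological smoothness of buildings}

Let $\C$ be the set of chambers of $\B$. The Hecke algebra $\He$ of $(W,S)$ with parameters $(q_i)$ acts on $\R^\C$. It also has a $d$-dimensional reflection module $V$, whose exterior powers are again $\He$-modules, see Section~\ref{sec:reflection}.

\begin{thm}\label{thm:smooth}
The fan $\Sigma_\B$ is homologically smooth. For every $p$, there is a canonical isomorphism
\[ H^{p,0}(\Sigma_\B,\R)\simeq\Hom_\He\bigl(\ext^pV,\R^\C\bigr). \]
\end{thm}

For $p=d$ the right hand side is the Steinberg module. The sum over all $p$ is an algebra generated in degree one, which plays the role of the Orlik--Solomon algebra of $\B$.

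\subsection{The Kähler package}

Our main result is the following.

\begin{thm}\label{thm:kahler}
For every finite thick building $\B$, the tropical fan $\Sigma_\B$ is Kähler.
\end{thm}

We deduce it from a statement that makes sense for any finite Coxeter group and any real parameters $q_i\geq1$. In Section~\ref{sec:hecke} we associate to each unitary $\He$-module $E$ a graded module $A(E)$ over the polynomial functions on $V$, together with a symmetric pairing. For $E=\R^\C$, it is the Chow ring of $\Sigma_\B$.

\begin{thm}[Kähler package for Hecke modules]\label{thm:hecke}
Let $E$ be a unitary $\He$-module and let $\ell$ be a strictly dominant linear form on $V$. Then $A(E)$ satisfies Poincaré duality in degree $d$, and $\ell$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations on $A(E)$.
\end{thm}

The proof also determines the Chow groups. For an irreducible character $\chi$ of $W$, let $E_\chi$ be the corresponding simple $\He$-module, and let $a_{k,\chi}$ be the multiplicity of $\chi$ in the degree $k$ part of the Chow ring of the Coxeter fan. For Weyl groups these multiplicities are studied in~\cite{Ste94}.

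\begin{cor}\label{cor:chow}
There is an isomorphism
\[ A^k(\Sigma_\B,\R)\simeq\bigoplus_\chi\Hom_\He(E_\chi,\R^\C)^{\oplus a_{k,\chi}} \]
which is equivariant for the type-preserving automorphisms of $\B$.
\end{cor}

\subsection{The limits of $\mT$-stability}

One might hope to classify Kähler fans by listing a few generators and applying the operations of $\mT$-stability. The next theorem rules this out. Let $\Sigma(d,q)$ be the fan of the building of $\mathrm{Sp}_{2d}(\Fq)$, and write $\langle\mathscr G\rangle$ for the $\mT$-stable class generated by a class $\mathscr G$ of tropical fans.

\begin{thm}\label{thm:generation}
Let $d\geq2$ and let $\mathscr G$ be a class of homologically smooth tropical fans.
\begin{enumerate}
\item If $\mathscr G$ has no member of dimension $d$, then $\Sigma(d,q)\notin\langle\mathscr G\rangle$ for every $q\geq3$. In particular, these Kähler fans are not quasilinear.
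\item If $\mathscr G$ has finitely many members of dimension $d$, then $\Sigma(d,q)\notin\langle\mathscr G\rangle$ for all large $q$.
\end{enumerate}
In both cases, no member of $\langle\mathscr G\rangle$ has support $\R$-linearly isomorphic to that of\/ $\Sigma(d,q)$.
\end{thm}

By the last assertion, the obstruction does not come from the lattice or the weights. We do not obtain a classification of all Kähler fans. We also leave open what happens if inverses of tropical modifications are allowed.

\subsection{Related work}

For the building of a projective space, $\Sigma_\B$ is a Bergman fan and our results are known. Homological smoothness is in~\cite{JSS19}. The Hodge--Riemann relations were proved by Ito~\cite{Ito05} for projective spaces over finite fields, and by Adiprasito, Huh and Katz~\cite{AHK18} for all matroids. Fans with Poincaré duality are studied in~\cite{Aks23}, and further examples appear in~\cite{Sch21,Aks24}. The fan of Babaee and Huh~\cite{BH17} is homologically smooth and not quasilinear, but it is not Kähler~\cite{AP-smooth}.

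For the index module of $\He$, the space $A(E)$ is a deformation of Klyachko's algebra~\cite{Kly85}. In type $A$ this deformation is due to Nadeau and Tewari~\cite{NT21}, and Liu~\cite{Liu26} relates it to toric orbifolds and to Deligne--Lusztig varieties. For a split group, the representations in Theorem~\ref{thm:smooth} occur in Lusztig's computation of the cohomology of the Coxeter variety~\cite{Lus76}, whose boundary complex is the building. Our arguments do not use this variety.

The numbers $\gamma_{ij}$ are the cosines of the angles between subspaces considered in~\cite{DJ02,Kas11}. Spectral data of this kind are used in~\cite{LLO25,LO25} to build Lorentzian polynomials from partite complexes, which corresponds to Hodge--Riemann relations in degree one. Euclidean embeddings of the cones over projective planes appear in~\cite{IKN12}.

We borrow three ideas. The modules $\ext^pV$ are those of Curtis, Iwahori and Kilmoyer~\cite{CIK71}. Lemma~\ref{lem:kato} is the argument behind Kato's duality for Hecke algebras~\cite{Kat93}. Deducing hard Lefschetz from Hodge--Riemann relations in lower dimension, and then transporting signatures by continuity, is McMullen's method~\cite{McM93}.

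\subsection{Organization of the paper}

Section~\ref{sec:prel} collects background. Theorems~\ref{thm:fan} and~\ref{thm:smooth} are proved in Section~\ref{sec:fan}. In Section~\ref{sec:hecke} we construct the free resolution and prove Theorem~\ref{thm:hecke}, Theorem~\ref{thm:kahler} and Corollary~\ref{cor:chow}. Theorem~\ref{thm:generation} is proved in Section~\ref{sec:generation}, and Section~\ref{sec:examples} contains examples.

\subsection{Basic notation}

Homology, cohomology and Chow rings have real coefficients. For a rational fan, the properties we consider hold over $\R$ if and only if they hold over $\Q$. The zero cone is $\cz$, and the star fan of $\Sigma$ at $\sigma$ is $\Sigma^\sigma$. The simple reflections of $W$ are $s_i$, the length function is $\len$, and $W_I$ is the subgroup generated by the $s_i$ with $i\in I\subseteq S$.

\section{Preliminaries}\label{sec:prel}

\subsection{Tropical Poincaré duality}

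Let $\Sigma$ be a tropical fan of dimension $d$ in $N_\R$, with weights $\omega$. For a cone $\sigma$, let $N_\sigma$ be the lattice of its linear span. We set
\[ \SF_p(\sigma)=\sum_{\eta\supseteq\sigma}\ext^pN_{\eta,\R}\subseteq\ext^pN_\R,\qquad \SF^p(\sigma)=\SF_p(\sigma)^*. \]
The spaces $C_c^{p,k}(\Sigma)=\bigoplus_{\dim\sigma=k}\SF^p(\sigma)$, with signed restriction maps, form a complex. The homology of its dual is the Borel--Moore homology $H^\BM_{p,k}(\Sigma)$. The only nonzero cohomology groups of a fan are $H^{p,0}(\Sigma)=\SF^p(\cz)$.

For an oriented facet $\sigma$, let $\nu_\sigma$ be the positive generator of $\ext^dN_\sigma$. The balancing condition means that the chain $\nu_\Sigma=(\omega(\sigma)\nu_\sigma)_\sigma$ is a cycle. The fan satisfies \emph{tropical Poincaré duality} if, for all $p$, the groups $H^\BM_{p,k}(\Sigma)$ vanish for $k<d$, and contraction with $\nu_\Sigma$ gives an isomorphism $\SF^{d-p}(\cz)\to H^\BM_{p,d}(\Sigma)$. By~\cite[Theorem~1.1]{AP-smooth}, $\Sigma$ is homologically smooth if and only if every $\Sigma^\sigma$, $\sigma\in\Sigma$, satisfies tropical Poincaré duality.

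\subsection{Chow rings}\label{sec:chow}

Suppose $\Sigma$ is simplicial. Its Chow ring $A(\Sigma)$ is the ring of continuous conewise polynomial functions, that is, the Stanley--Reisner ring, modulo the ideal generated by linear functions. We use the following standard facts, see~\cite{AP-fan}. For each ray $v$, choose a conewise linear function $z_v$ which is positive on $v$ and zero on the other rays. Then $A^d(\Sigma)$ is spanned by the products $z_{v_1}\cdots z_{v_d}$ over the rays of a facet $\sigma$, and the degree map is given by
\begin{equation}\label{eq:degree}
\deg(z_{v_1}\cdots z_{v_d})=\omega(\sigma)\,\bigl|(z_{v_1}\wedge\dots\wedge z_{v_d})(\nu_\sigma)\bigr|.
\end{equation}
Moreover, $\deg(z_vf)$ is the degree of the restriction of $f$ to $\Sigma^v$, up to a positive factor independent of $f$.

A conewise linear function $f$ is \emph{strictly convex} if for each cone $\sigma$ there is a linear function $l$ such that $f-l$ is zero on $\sigma$ and positive on $\eta\setminus\sigma$ for all cones $\eta\supseteq\sigma$. The class of such a function is \emph{ample}, and $\Sigma$ is \emph{quasi-projective} if it has an ample class. Ample classes form a convex set, and restrict to ample classes on star fans.

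Let $A=A^0\oplus\dots\oplus A^d$ be a graded space with a perfect symmetric pairing $(\,\cdot,\cdot\,)$ between $A^k$ and $A^{d-k}$, and let $\ell$ be a self-adjoint operator of degree one. For $k\leq d/2$, put $Q^k(f,g)=(\ell^{d-2k}f,g)$ on $A^k$. \emph{Hard Lefschetz} says that every $Q^k$ is non-degenerate. The \emph{Hodge--Riemann relations} say that $(-1)^kQ^k$ is positive definite on the \emph{primitive part} $\ker(\ell^{d-2k+1})\subseteq A^k$. Given hard Lefschetz, they are equivalent to the equalities
\begin{equation}\label{eq:signature}
\operatorname{signature}(Q^k)=\sum_{j\leq k}(-1)^j\bigl(\dim A^j-\dim A^{j-1}\bigr)\qquad\text{for all }k\leq d/2.
\end{equation}

Tropical Poincaré duality and these properties of the Chow ring depend only on the real fan inside its linear span, and on $\nu_\Sigma$ up to a positive factor.

\subsection{Hecke algebras}

Let $(W,S)$ be a finite Coxeter system of rank $d$. Fix real numbers $q_i\geq1$ with $q_i=q_j$ whenever $m_{ij}$ is odd. The real Hecke algebra $\He$ has generators $T_i$, subject to the braid relations and to $(T_i-q_i)(T_i+1)=0$. Products along reduced words define a basis $(T_w)_{w\in W}$ and numbers $q_w$. The algebra $\He$ is free on both sides over the subalgebra $\He_I$ generated by the $T_i$ with $i\in I$. We refer to~\cite{GP00} for these facts.

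A \emph{unitary module} is a finite dimensional left $\He$-module with an inner product for which each $T_i$ is self-adjoint. On such a module,
\[ e_i=\frac{1+T_i}{1+q_i} \]
is an orthogonal projection. The regular module $\He$ is unitary for the inner product in which the $T_w$ are orthogonal and $|T_w|^2=q_w$. Hence $\He$ is semisimple, and so is each $\He_I$. Every unitary module embeds isometrically in a sum of copies of $\He$. Indeed, it embeds by semisimplicity, and two invariant inner products differ by a positive self-adjoint module endomorphism, whose square root identifies them. We write $\one$ for the \emph{index module} $\R$, on which $T_i$ acts by $q_i$.

\subsection{The reflection module}\label{sec:reflection}

Define $\gamma_{ij}$ by~\eqref{eq:gamma}. For $i\neq j$ we have $\gamma_{ij}\leq\cos(\pi/m_{ij})$, with equality when $q_i=q_j=1$. For $m_{ij}=3$ this reads $q_i/(q_i+1)^2\leq1/4$. For $m_{ij}\geq4$, the numerator in~\eqref{eq:gamma} is at most $(q_i+q_j)(1+\cos(2\pi/m_{ij}))$, and the denominator is at least $2(q_i+q_j)$.

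The quadratic form of $\mathrm{Id}-\gamma$ at a vector $(b_i)$ is therefore at least the Coxeter form at $(|b_i|)$. Since $W$ is finite, it is positive definite. Let $V$ be a Euclidean space with a basis of unit vectors $\alpha_1,\dots,\alpha_d$ such that $\langle\alpha_i,\alpha_j\rangle=-\gamma_{ij}$ for $i\neq j$. Let $\varpi_1,\dots,\varpi_d$ be the dual basis, and put
\[ x_i=\langle\alpha_i,\cdot\,\rangle,\qquad y_i=\langle\varpi_i,\cdot\,\rangle,\qquad V_I=\operatorname{span}(\alpha_i\mid i\in I). \]
The space $V_I$ is the one attached to $W_I$, and for $i\in I$ the functions $x_i,y_i$ restrict to their analogues on $V_I$.

A linear form $\ell$ on $V$ is \emph{strictly dominant} if $\ell(\alpha_i)>0$ for all $i$. Its restriction to $V_I$ is then strictly dominant too. The nonnegative matrix $\gamma$ has spectral radius less than one, so $(\mathrm{Id}-\gamma)^{-1}=\sum_{k\geq0}\gamma^k$. It follows that
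\begin{equation}\label{eq:dominant}
\ell=\sum_ib_ix_i\quad\text{with all }b_i>0.
\end{equation}

Let $t_i$ be the self-adjoint operator on $V$ which fixes $\alpha_i^\perp$ and sends $\alpha_i$ to $-\alpha_i/q_i$. These operators satisfy the braid relations~\cite[Section~9]{CIK71}. Indeed, $t_i$ and $t_j$ fix $V_{\{i,j\}}^\perp$, and they commute if $m_{ij}=2$. If $m_{ij}\geq3$, formula~\eqref{eq:gamma} says precisely that $q_it_i$ and $q_jt_j$ act on $V_{\{i,j\}}$ by the first of the two dimensional representations of the dihedral Hecke algebra in~\cite[Theorem~8.3.1]{GP00}. We thus get operators $t_w$ for $w\in W$, with adjoints $t_{w^{-1}}$. We keep the notation $t_w$ for the induced automorphism of the exterior algebra of $V$.

On $\ext^pV$, the eigenvalues of $t_i$ lie in $\{1,-1/q_i\}$. Hence $T_w\mapsto q_wt_w$ makes $\ext^pV$ a unitary module. The element $e_i$ acts on it as the projection onto the first summand of
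\[ \ext^pV=\ext^p\alpha_i^\perp\ \oplus\ \alpha_i\wedge\ext^{p-1}\alpha_i^\perp . \]

\subsection{Buildings}\label{sec:buildings}

We follow~\cite{AB08}. Let $\B$ be a finite building with chamber set $\C$ and Weyl distance $\delta\colon\C\times\C\to W$. The \emph{$I$-residue} of a chamber $c$ is the set of $c'$ with $\delta(c,c')\in W_I$. It is a building of type $W_I$. The $I$-residues correspond to the simplices of type $S\setminus I$, and we identify an $i$-panel with its $\{i\}$-residue.

We assume that $\B$ is either thick or thin. All $i$-panels then have the same size $q_i+1$, and $q_i=q_j$ when $m_{ij}$ is odd~\cite{Par06}. We need the following classical facts.
\begin{itemize}
\item[(B1)] Given a chamber $c$ and an $i$-panel, there is $w\in W$ with $\len(s_iw)>\len(w)$ such that $\delta(c',c)=w$ for one chamber $c'$ of the panel, and $\delta(c',c)=s_iw$ for the other $q_i$.
\item[(B2)] The formula $(T_wf)(c)=\sum_{\delta(c,c')=w}f(c')$ makes $\R^\C$ a unitary $\He$-module~\cite{Par06}. The projection $e_i$ is the average over $i$-panels.
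\item[(B3)] If $\B$ is thick and $i\neq j$, then $m_{ij}\in\{2,3,4,6,8\}$. Moreover, $q_iq_j$ is a square if $m_{ij}=6$, and $2q_iq_j$ is a square if $m_{ij}=8$ (Feit--Higman~\cite{FH64}). In particular, $\gamma_{ij}^2\in\Q$.
\item[(B4)] The top reduced homology of $\B$ has dimension $q_{w_0}$, where $w_0$ is the longest element of $W$ (Solomon--Tits).
\end{itemize}

\section{Tropical cohomology of a building}\label{sec:fan}

\subsection{Balanced forms}

Let $E$ be a unitary module. For $I\subseteq S$, we define
\[ \Omega^p_I(E)=\bigl\{\varphi\in E\otimes\ext^pV\bigm|(e_i\otimes1)\varphi=(1\otimes e_i)\varphi\text{ for all }i\in I\bigr\}. \]
Identifying $\ext^pV$ with its dual, we have $\Omega^p_I(E)=\Hom_{\He_I}(\ext^pV,E)$. This space is the intersection over $i\in I$ of the spaces
\begin{equation}\label{eq:omega-i}
\Omega^p_i(E)=\bigl(e_iE\otimes\ext^p\alpha_i^\perp\bigr)\ \oplus\ \bigl((1-e_i)E\otimes(\alpha_i\wedge\ext^{p-1}\alpha_i^\perp)\bigr).
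\end{equation}
Thus a map $\C\to\ext^pV$ lies in $\Omega^p_i(\R^\C)$ when, on each $i$-panel, its components tangent to $\alpha_i^\perp$ agree and its normal components add up to zero.

We define a bilinear product $(E\otimes\ext^pV)\times(E\otimes\ext^{r}V)\to\ext^{p+r}V$ by
\[ \bigl\langle(\xi\otimes v)\wedge(\xi'\otimes v')\bigr\rangle=\langle\xi,\xi'\rangle\,v\wedge v'. \]
For $p+r=d$ it is a perfect pairing with values in the line $\ext^dV$.

\begin{lemma}\label{lem:wedge}
If $\varphi\in\Omega^p_i(E)$ and $\psi\in\Omega^r_i(E)$, then $\langle\varphi\wedge\psi\rangle\in\ext^{p+r}\alpha_i^\perp$. For $p+r=d$, each of these two subspaces is the annihilator of the other.
\end{lemma}

\begin{proof}
Use~\eqref{eq:omega-i}. The mixed terms vanish because $e_iE$ is orthogonal to $(1-e_i)E$, and the product of two normal terms vanishes because $\alpha_i\wedge\alpha_i=0$. If $p+r=d$, then $\ext^d\alpha_i^\perp=0$, and the dimensions of the two subspaces add up to $\binom dp\dim E$.
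\end{proof}

\begin{lemma}\label{lem:kato}
For every $I_0\subseteq S$, the complex of signed inclusions
\[ 0\to\Omega^p_S(E)\to\bigoplus_{\substack{I\supseteq I_0\\|I|=d-1}}\Omega^p_I(E)\to\dots\to\bigoplus_{\substack{I\supseteq I_0\\|I|=|I_0|+1}}\Omega^p_I(E)\to\Omega^p_{I_0}(E)\to0 \]
is exact except possibly at $\Omega^p_{I_0}(E)$.
\end{lemma}

The signs are the usual ones on a Boolean interval. Different conventions give isomorphic complexes.

\begin{proof}
Put $Y=\ext^pV$. Our complex is $\Hom_\He(D,E)$, where $D$ has terms $\He\otimes_{\He_I}Y$ for $I\supseteq I_0$, and its maps are the signed natural surjections. As $\He$ is semisimple, it suffices to show that $D$ is exact away from the term $I=I_0$.

Let $\Asc(w)=\{i\mid\len(ws_i)>\len(w)\}$. Then $\He\otimes_{\He_I}Y$ is the direct sum of the spaces $T_w\otimes Y$ with $I\subseteq\Asc(w)$. Filter $D$ by the length of $w$. If $I\not\subseteq\Asc(w)$, write $w=w'u$ with $w'$ minimal in $wW_I$. In $\He\otimes_{\He_I}Y$ we have $T_w\otimes v=T_{w'}\otimes T_uv$, and $w'$ is shorter than $w$. Hence the associated graded complex is the sum, over all $w$ with $I_0\subseteq\Asc(w)$, of $Y$ tensored with the complex of the Boolean interval $[I_0,\Asc(w)]$. Such a summand is acyclic unless $\Asc(w)=I_0$, in which case it is concentrated at $I_0$.
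\end{proof}

\subsection{Extension of balanced forms}

Now let $\B$ be a thick or thin building. For an $I$-residue $\Rs$, let $\Omega^p(\Rs)$ be the space of elements of $\Omega^p_I(\R^\C)$ supported on $\Rs$. Then $\Omega^p_I(\R^\C)$ is the direct sum of the $\Omega^p(\Rs)$ over all $I$-residues. For $c\in\C$ and $v\in\ext^pV$, we define
\[ \kappa_{c,v}\colon\C\to\ext^pV,\qquad\kappa_{c,v}(c')=t_{\delta(c',c)}\,v. \]

\begin{lemma}\label{lem:kernel}
Each $\kappa_{c,v}$ belongs to $\Omega^p_S(\R^\C)$. For every residue $\Rs$, the restrictions to $\Rs$ of the $\kappa_{c,v}$ with $c\in\Rs$ span $\Omega^p(\Rs)$.
\end{lemma}

\begin{proof}
By (B1), on an $i$-panel the map $\kappa_{c,v}$ takes some value $v'$ once and the value $t_iv'$ on the other $q_i$ chambers. Its average is $e_iv'$, which also equals $e_it_iv'$. This proves the first claim.

Let $\Rs$ be an $I$-residue, and let $\psi\in\Omega^p(\Rs)$ be orthogonal to all the $\kappa_{c,v}$ with $c\in\Rs$. The equations $(T_i\otimes1)\psi=(1\otimes T_i)\psi$ for $i\in I$ give $(T_w\otimes1)\psi=(1\otimes T_{w^{-1}})\psi$ for $w\in W_I$. In other words,
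\[ \sum_{\delta(c,c')=w}\psi(c')=q_w\,t_{w^{-1}}\psi(c). \]
On the chambers in this sum, $\kappa_{c,v}$ equals $t_{w^{-1}}v$. Taking $v=\psi(c)$, we obtain
\[ 0=\langle\psi,\kappa_{c,\psi(c)}\rangle=\sum_{w\in W_I}q_w\,|t_{w^{-1}}\psi(c)|^2. \]
Hence $\psi(c)=0$ for every $c\in\Rs$.
\end{proof}

\subsection{Construction of the fan}

Put $M_\R=\Omega^1_S(\R^\C)$. This is the dual of the space $N_\R$ of the introduction. Indeed, a function on the vertices of $\B$ determines a map $\varphi\colon\C\to V$, by letting $\langle\varphi(c),\varpi_j\rangle$ be its value at the vertex of type $j$ of $c$. The maps obtained are those whose tangent components agree on every panel. Since $\alpha_i=\varpi_i-\sum_j\gamma_{ij}\varpi_j$, the function respects~\eqref{eq:wall} exactly when the normal components add up to zero.

For each chamber $c$, define a linear map
\[ \iota_c\colon V\to N_\R,\qquad\iota_c(x)(\varphi)=\langle\varphi(c),x\rangle. \]
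It sends $\varpi_j$ to the vector $u_v$ of the vertex of type $j$ of $c$. It is injective because $\kappa_{c,v}(c)=v$. If $\tau$ is an $i$-panel, then
\begin{equation}\label{eq:balance}
\iota_c|_{\alpha_i^\perp}\text{ does not depend on }c\in\tau,\qquad\text{and}\qquad\sum_{c\in\tau}\iota_c(\alpha_i)=0.
\end{equation}
The cone associated to an $I$-residue $\Rs$ is $\sigma_\Rs=\iota_c\bigl(\sum_{j\notin I}\R_{\geq0}\varpi_j\bigr)$, for any $c\in\Rs$.

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
We first show that the cones $\sigma_\Rs$ have pairwise disjoint relative interiors. Suppose $\iota_c(x)=\iota_{c'}(x')$, and let $w=\delta(c',c)$. Evaluating on all $\kappa_{c,v}$ and $\kappa_{c',v}$ gives
\[ x=t_{w^{-1}}x'\qquad\text{and}\qquad x'=t_wx. \]
Since $q_i>1$, the operator $t_i$ strictly shortens every vector outside $\alpha_i^\perp$. So $|x|=|x'|$, and $x$ lies in $\alpha_i^\perp$ for every letter $i$ of a reduced word for $w$. Thus $x'=x$, and $c,c'$ lie in the same $I$-residue, where $I=\{i\mid x\in\alpha_i^\perp\}$. This proves the claim. The faces of $\sigma_\Rs$ are the cones of the residues containing $\Rs$. Hence $\Sigma_\B$ is a simplicial fan with the face poset of $\B$.

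Next we define the lattice. The Coxeter diagram is a forest. Put $\lambda_i=1$ at one node of each tree, and $\lambda_j=\gamma_{ij}\lambda_i$ when $j$ is a child of $i$. By (B3), the vectors $\lambda_i\alpha_i$ have a rational Gram matrix. Let $V_\Z$ be the lattice they generate. The projections $e_i$ and the rays $\R_{\geq0}\varpi_j$ are rational for $V_\Z$. So $M_\R$ is a rational subspace of $V^\C$ and the maps $\iota_c$ are rational. Their images span $N_\R$. It follows that $N=\sum_c\iota_c(V_\Z)$ is a lattice in $N_\R$ for which $\Sigma_\B$ is rational.

Give the facet of $c$ the weight $[N\cap\iota_c(V):\iota_c(V_\Z)]$, and orient every cone by ordering its rays by type. Let $\nu$ be the generator of $\ext^dV_\Z$ that is a positive multiple of $\varpi_1\wedge\dots\wedge\varpi_d$. Then
\begin{equation}\label{eq:fundamental}
\nu_{\Sigma_\B}=(\iota_c(\nu))_{c\in\C}.
\end{equation}
Incidence signs depend only on types, and $\nu\in\alpha_i\wedge\ext^{d-1}\alpha_i^\perp$ for each $i$. By~\eqref{eq:balance}, this chain is a cycle, which is the balancing condition. The lattice and the weights are invariant by construction.

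Finally, let $\ell=\langle\rho,\cdot\,\rangle$ be strictly dominant. We also write $\ell$ for the conewise linear function $\iota_c(x)\mapsto\ell(x)$ on $\Sigma_\B$. Given an $I$-residue $\Rs$ and $c\in\Rs$, write $\rho=\rho_I+\rho'$ with $\rho_I\in V_I$ and $\rho'\in V_I^\perp$. The element $\kappa_{c,\rho'}$ of $M_\R$ takes the constant value $\rho'$ on $\Rs$. On every facet containing $\sigma_\Rs$, we therefore have
\[ \ell-\kappa_{c,\rho'}=\langle\rho_I,\cdot\,\rangle=\sum_{i\in I}b_ix_i, \]
and all $b_i$ are positive by~\eqref{eq:dominant} for $V_I$. So $\ell$ is strictly convex.
\end{proof}

\begin{remark}\label{rem:thin}
If $\B$ is thin, then $\C=W$ and $t_i$ is the reflection $s_i$. The elements of $M_\R$ are the maps $w\mapsto w^{-1}v$ for $v\in V$. Thus $N_\R=V$ and $\iota_w=w$, and we get the Coxeter fan. This fan need not be rational. We define its Chow ring in the same way, and take~\eqref{eq:fundamental} as its fundamental cycle, for any positive $\nu\in\ext^dV$.
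\end{remark}

\subsection{Poincaré duality}

From here to the end of the section, $\B$ is thick.

\begin{prop}\label{prop:local}
Let $\Rs$ be an $I$-residue.
\begin{enumerate}
\item We have $\SF^p(\sigma_\Rs)=\Omega^p(\Rs)$, compatibly with restriction to smaller residues.
\item The star fan of\/ $\Sigma_\B$ at $\sigma_\Rs$, taken inside its span, is linearly isomorphic to $\Sigma_\Rs$. The fundamental cycles agree up to a positive factor.
\end{enumerate}
\end{prop}

\begin{proof}
The space $\SF_p(\sigma_\Rs)$ is the sum of the $\iota_c(\ext^pV)$ over $c\in\Rs$. Its dual is therefore the image of
\[ \ext^pM_\R\to(\ext^pV)^\Rs,\qquad\varphi_1\wedge\dots\wedge\varphi_p\mapsto\bigl(\varphi_1(c)\wedge\dots\wedge\varphi_p(c)\bigr)_{c\in\Rs}. \]
On an $i$-panel, write $\varphi_k(c)=v_k+\xi_k(c)\alpha_i$, with $v_k\in\alpha_i^\perp$ and $\sum_c\xi_k(c)=0$. The tangent component of the product is $v_1\wedge\dots\wedge v_p$, and its normal component is linear in $(\xi_1(c),\dots,\xi_p(c))$. So the image lies in $\Omega^p(\Rs)$. Conversely, we have the pointwise identity
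\[ \kappa_{c,v_1}\wedge\dots\wedge\kappa_{c,v_p}=\kappa_{c,\,v_1\wedge\dots\wedge v_p}\qquad\text{for }v_1,\dots,v_p\in V. \]
By Lemma~\ref{lem:kernel}, the image is all of $\Omega^p(\Rs)$. This proves~(1).

By the case $p=1$, the linear functions on the star fan are the elements of $\Omega^1(\Rs)$ that vanish on $\sigma_\Rs$. These are the ones with values in $V_I$, and they form the space $M_\R$ of the building $\Rs$. This gives the isomorphism in~(2). The claim on cycles follows from~\eqref{eq:fundamental} and the decomposition $V=V_I\oplus V_I^\perp$, since $\iota_c|_{V_I^\perp}$ is the same for all $c\in\Rs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Put $E=\R^\C$. Proposition~\ref{prop:local} gives $\SF^p(\cz)=\Omega^p_S(E)$, which is the stated formula. It also identifies $C_c^{p,\bullet}(\Sigma_\B)$ with the complex of Lemma~\ref{lem:kato} for $I_0=\varnothing$. Hence $H^\BM_{p,k}(\Sigma_\B)=0$ for $k<d$, and $H^\BM_{p,d}(\Sigma_\B)$ is the space of linear forms on $E\otimes\ext^pV$ that vanish on every $\Omega^p_i(E)$.

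By~\eqref{eq:fundamental}, contracting $\varphi\in\SF^{d-p}(\cz)$ with the fundamental cycle gives the linear form $\psi\mapsto\langle\varphi\wedge\psi\rangle$, where $\ext^dV$ is identified with $\R$ by pairing with $\nu$. By Lemma~\ref{lem:wedge}, this is an isomorphism from $\bigcap_i\Omega^{d-p}_i(E)=\SF^{d-p}(\cz)$ onto $H^\BM_{p,d}(\Sigma_\B)$.

So $\Sigma_\B$ satisfies tropical Poincaré duality. Residues of $\B$ are thick buildings, so the same holds for all its star fans by Proposition~\ref{prop:local}.
\end{proof}

\section{Hodge theory for Hecke modules}\label{sec:hecke}

In this section, $(W,S)$ is any finite Coxeter system, the parameters $q_i\geq1$ are real, and $E$ is a unitary module. Let $R=\R[x_1,\dots,x_d]$ be the ring of polynomial functions on $V$.

\subsection{A free resolution}

Let $\K_p(E)$ be the $R$-module of polynomial maps $\varphi\colon V\to E\otimes\ext^pV$ such that $\varphi(\alpha_i^\perp)\subseteq\Omega^p_i(E)$ for all $i$. Expanding in monomials, we get
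\begin{equation}\label{eq:monomials}
\K_p(E)=\bigoplus_{m\in\Z_{\geq0}^d}x^m\,\Omega^p_{I(m)}(E),\qquad I(m)=\{i\mid m_i=0\}.
\end{equation}
We give the summand indexed by $m$ the degree $|m|+p$.

Define $(\partial\varphi)(x)$ to be the contraction of $\varphi(x)$ with the linear form $\langle x,\cdot\,\rangle$. For $x\in\alpha_i^\perp$, this contraction preserves both summands of~\eqref{eq:omega-i}. We thus get a complex of graded $R$-modules
\[ \K(E)\colon\qquad0\to\K_d(E)\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }\K_1(E)\xrightarrow{\ \partial\ }\K_0(E), \]
and we set
\[ A(E)=\coker\bigl(\K_1(E)\to\K_0(E)\bigr). \]

For the index module, $\Omega^p_I(\one)=\ext^pV_I^\perp$. So $\K(\one)$ is the exterior algebra over $R$ on the elements $x_i\varpi_i$, and $\partial(x_i\varpi_i)=x_iy_i$. This is a Koszul complex, and
\[ A(\one)=R/(x_1y_1,\dots,x_dy_d). \]
The quadrics $x_iy_i$ have no common complex zero other than the origin. Indeed, such a zero lies in the complexifications of both $V_I^\perp$ and $V_I$, where $I$ is the set of $i$ for which $x_i$ vanishes there. Hence $A(\one)$ is a complete intersection, and so is Gorenstein with socle in degree $d$. The socle is generated by the determinant of a matrix expressing the $x_iy_i$ in terms of the $x_j$, hence by $x_1\cdots x_d$. We let
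\[ \textstyle\int\colon R\to A(\one)\to\R \]
be the linear form that vanishes outside degree $d$ and satisfies $\int x_1\cdots x_d=1$.

\begin{prop}\label{prop:resolution}
The complex $\K(E)$ is a graded free resolution of $A(E)$, and $A(E)$ is finite dimensional.
\end{prop}

\begin{proof}
By~\eqref{eq:monomials}, $\K_p(E)$ is a finitely generated multigraded module. We compute $\operatorname{Tor}^R(\K_p(E),\R)$ with the Koszul complex of $x_1,\dots,x_d$, one multidegree $m$ at a time. If some $m_i\geq2$, multiplication by $x_i$ is bijective on the pieces involved, and the complex is acyclic. Otherwise it is the complex of Lemma~\ref{lem:kato} with $I_0=I(m)$. Thus $\operatorname{Tor}_1$ vanishes, and $\K_p(E)$ is free.

The operator $h_i=x_i\varpi_i\wedge\cdot$ preserves $\K(E)$, because $x_i$ vanishes on $\alpha_i^\perp$ and $\varpi_i\in\alpha_j^\perp$ for $j\neq i$. It satisfies $\partial h_i+h_i\partial=x_iy_i$. So the homology of $\K(E)$ is a finitely generated $A(\one)$-module, and has finite length. By the acyclicity lemma of Peskine and Szpiro~\cite{PS73}, a complex of finite free $R$-modules in degrees $0,\dots,d$ with homology of finite length is exact in positive degrees.
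\end{proof}

\begin{cor}\label{cor:constant}
The dimension of $A^k(\He)$ does not depend on the parameters $(q_i)$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:resolution} and~\eqref{eq:monomials}, the Hilbert series of $A(E)$ is determined by the numbers $\dim\Omega^p_I(E)$. Since $\He$ is free of rank $[W:W_I]$ over the semisimple algebra $\He_I$, we have $\dim\Omega^p_I(\He)=[W:W_I]\binom dp$.
\end{proof}

\subsection{Self-duality}

By Lemma~\ref{lem:wedge}, the pointwise product gives $R$-bilinear maps
\[ \langle\,\cdot\wedge\cdot\,\rangle\colon\K_p(E)\times\K_r(E)\to\K_{p+r}(\one), \]
and these satisfy the Leibniz rule for $\partial$. They induce a symmetric map $\langle\,\cdot,\cdot\,\rangle\colon A(E)\times A(E)\to A(\one)$. We set
\[ (f,g)=\textstyle\int\langle f,g\rangle. \]

\begin{prop}\label{prop:duality}
This pairing between $A^k(E)$ and $A^{d-k}(E)$ is perfect for every $k$.
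\end{prop}

\begin{proof}
Fix a generator of $\ext^dV$, so that $\K_d(\one)=x_1\cdots x_dR$. We first claim that the product gives an isomorphism
\begin{equation}\label{eq:selfdual}
\K_{d-p}(E)\simeq\Hom_R\bigl(\K_p(E),\K_d(\one)\bigr).
\end{equation}
The module $\K_p(E)$ contains $x_1\cdots x_d\,(E\otimes\ext^pV)$. So every homomorphism on the right is $\langle\psi\wedge\cdot\,\rangle$ for a unique polynomial map $\psi\colon V\to E\otimes\ext^{d-p}V$. The module $\K_p(E)$ also contains $\bigl(\prod_{j\neq i}x_j\bigr)\Omega^p_i(E)$. Hence $\langle\psi\wedge\varphi\rangle$ is divisible by $x_i$ for all $\varphi\in\Omega^p_i(E)$. By Lemma~\ref{lem:wedge}, $\psi(\alpha_i^\perp)\subseteq\Omega^{d-p}_i(E)$. This proves~\eqref{eq:selfdual}.

Now let $f\in\K_0(E)$ satisfy $(f,g)=0$ for all $g$. Replacing $g$ by its multiples and using that $A(\one)$ is Gorenstein, we see that $\langle f,g\rangle=0$ in $A(\one)$ for all $g$. Thus
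\[ \langle f\wedge\cdot\,\rangle\colon\K(E)\to\K(\one) \]
is a map of free resolutions which lifts zero, so it is null-homotopic. Its component in degree $d$ is therefore $h\circ\partial$ for some $h\colon\K_{d-1}(E)\to\K_d(\one)$. By~\eqref{eq:selfdual}, $h=\langle\psi\wedge\cdot\,\rangle$ with $\psi\in\K_1(E)$. For $\varphi\in\K_d(E)$ we have $\langle\psi\wedge\varphi\rangle=0$, and the Leibniz rule gives
\[ \langle f\wedge\varphi\rangle=\langle\psi\wedge\partial\varphi\rangle=\langle\partial\psi\wedge\varphi\rangle. \]
By~\eqref{eq:selfdual} again, $f=\partial\psi$. So $f$ is zero in $A(E)$.
\end{proof}

\subsection{Comparison with the Chow ring}

\begin{prop}\label{prop:comparison}
Let $\B$ be a finite thick or thin building. Then $A(\R^\C)=A(\Sigma_\B)$, and $(f,g)$ is a fixed positive multiple of $\deg(fg)$.
\end{prop}

\begin{proof}
An element of $\K_0(\R^\C)$ is a family of polynomials $(f_c)_{c\in\C}$ such that $f_c=f_{c'}$ on $\alpha_i^\perp$ whenever $c$ and $c'$ share an $i$-panel. Through the maps $\iota_c$, this is a continuous conewise polynomial function on $\Sigma_\B$.

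For such an $f$ and for $\varphi\in M_\R$, the product $f\varphi$ lies in $\K_1(\R^\C)$, and $\partial(f\varphi)$ is the product of $f$ with the linear function $\varphi$. These products span $\K_1(\R^\C)$. Indeed, by~\eqref{eq:monomials} and Lemma~\ref{lem:kernel}, this module is spanned by the elements $(x^m1_\Rs)\varphi$, where $1_\Rs$ is the indicator function of an $I(m)$-residue and $\varphi\in M_\R$. So $\partial\K_1(\R^\C)$ is the ideal generated by linear functions, which proves the first claim.

We have $(f,g)=(fg,1)$. The space $A^d(\Sigma_\B)$ is spanned by the functions $x_1\cdots x_d1_c$, and $(\,\cdot,1)$ takes the value $1$ on each of them. By~\eqref{eq:degree} and~\eqref{eq:fundamental}, each has degree $|(x_1\wedge\dots\wedge x_d)(\nu)|$, which does not depend on $c$.
\end{proof}

\subsection{Hard Lefschetz and Hodge--Riemann relations}

Fix $i\in S$ and let $I=S\setminus\{i\}$. We write $A_{(i)}(E)$, $\int_{(i)}$ and $(\,\cdot,\cdot\,)_{(i)}$ for the objects attached to $E$ viewed as an $\He_I$-module. For a polynomial map $f$ on $V$, let $f_{(i)}$ be its restriction to $V_I=\{y_i=0\}$.

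Restriction induces a map $A(E)\to A_{(i)}(E)$. To see this, restrict $\varphi\in\K_1(E)$ to $V_I$ and apply the orthogonal projection $V\to V_I$ to its values. This projection commutes with $e_j$ for $j\in I$. So the result lies in the module $\K_1$ for $\He_I$, and its boundary is $(\partial\varphi)_{(i)}$. Moreover,
\begin{equation}\label{eq:adjunction}
\textstyle\int x_ih=\int_{(i)}h_{(i)}\qquad\text{for all }h\in R.
\end{equation}
Indeed, the left side vanishes on the ideal generated by $y_i$ and the $x_jy_j$ with $j\neq i$, so it factors through $A_{(i)}(\one)$. Both sides are supported in degree $d-1$, and both take the value $1$ on $\prod_{j\neq i}x_j$.

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
Poincaré duality is Proposition~\ref{prop:duality}. For the rest, we argue by induction on $d$, for all parameters and all modules at once. For $d=0$ we have $A(E)=E$ with its inner product, and there is nothing to prove.

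\smallskip
We begin with hard Lefschetz. For $2k=d$ it is Poincaré duality. Let $2k<d$, and let $f\in A^k(E)$ satisfy $\ell^{d-2k}f=0$. Each $f_{(i)}$ is then primitive in $A_{(i)}(E)$ for the strictly dominant form $\ell_{(i)}$. By~\eqref{eq:dominant} and~\eqref{eq:adjunction},
\[ 0=(\ell^{d-2k}f,f)=\sum_ib_i\,\bigl(\ell_{(i)}^{d-1-2k}f_{(i)},f_{(i)}\bigr)_{(i)} \]
with all $b_i>0$. The Hodge--Riemann relations in rank $d-1$ imply that $f_{(i)}=0$ in $A_{(i)}(E)$ for every $i$.

The space $A^{d-k}(E)$ is spanned by elements $x^m\xi$ with $m\neq0$ and $\xi\in\Omega^0_{I(m)}(E)$. Choose $i$ with $m_i>0$, and write $x^m\xi=x_ig$. The map $g$ sends $\alpha_j^\perp$ into $e_jE$ for every $j\neq i$, so $g_{(i)}$ defines an element of $A_{(i)}(E)$. By~\eqref{eq:adjunction}, $(f,x^m\xi)=(f_{(i)},g_{(i)})_{(i)}=0$. Poincaré duality gives $f=0$. It also gives $\dim A^k(E)=\dim A^{d-k}(E)$, so hard Lefschetz holds.

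\smallskip
We turn to the Hodge--Riemann relations. An orthogonal sum of modules gives an orthogonal sum of the spaces $A(E)$, so it suffices to treat $E=\He$. For $s\in[0,1]$, let $\He_s$ be the Hecke algebra with parameters $(q_i^s)$. We keep the coordinates $x_i$ and the numbers $\ell(\alpha_i)$ fixed as $s$ varies.

The degree $k$ part of $\K_0(\He_s)$ has the basis
\[ x^m\sum_{w\in W_{I(m)}u}T_w,\qquad|m|=k,\quad W_{I(m)}u\in W_{I(m)}\backslash W, \]
whose index set does not depend on $s$. The functional $\int$ depends continuously on $s$, being the unique solution of a linear system with continuous coefficients. So the matrix of the form $\int\ell^{d-2k}\langle f,g\rangle$ in this basis is continuous in $s$. By hard Lefschetz, its rank is $\dim A^k(\He_s)$, which is constant by Corollary~\ref{cor:constant}. Its signature is therefore constant as well, and it equals the signature of $Q^k$. Thus~\eqref{eq:signature} holds at $s=1$ as soon as it holds at $s=0$.

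At $s=0$, the regular module is $\R^\C$ for the thin building. By Remark~\ref{rem:thin} and Proposition~\ref{prop:comparison}, $A(\He_0)$ is the Chow ring of the Coxeter fan. If $\ell=\langle\rho,\cdot\,\rangle$, then $\ell$ acts as the support function of the convex hull of $W\rho$. This is a simple polytope whose normal fan is the Coxeter fan. The Hodge--Riemann relations hold for every simple polytope, rational or not~\cite{McM93,Tim99}. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
By Theorems~\ref{thm:fan} and~\ref{thm:smooth}, only the statements about Chow rings remain. By Proposition~\ref{prop:local} and induction on the rank, we may assume that they hold for the star fans at nonzero cones. By Theorem~\ref{thm:hecke} and Proposition~\ref{prop:comparison}, $A(\Sigma_\B)$ satisfies Poincaré duality, and the Hodge--Riemann relations hold for the ample class $\ell$ given by a strictly dominant form.

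Let $\ell'$ be any ample class. Strict convexity at $\cz$ allows us to write $\ell'=\sum_vb_vz_v$ with all $b_v>0$. Suppose $f\in A^k(\Sigma_\B)$, with $2k<d$, is killed by $(\ell')^{d-2k}$. As in the previous proof, expanding $\deg((\ell')^{d-2k}f^2)$ over the rays shows that $f$ restricts to zero on each $\Sigma_\B^v$. So $f$ is orthogonal to all multiples of the $z_v$, and $f=0$. Hence every ample class satisfies hard Lefschetz. The signatures in~\eqref{eq:signature} are then constant on the segment from $\ell$ to $\ell'$, and $\ell'$ satisfies the Hodge--Riemann relations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chow}]
The algebras $\He_s$ are semisimple, and $\He_0=\R[W]$ is split. By Tits' deformation argument~\cite{GP00}, they are all split, and their simple modules form continuous families $E_\chi$ indexed by the irreducible characters of $W$. The functor $E\mapsto A^k(E)$ is $\R$-linear, so
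\[ A^k(\R^\C)\simeq\bigoplus_\chi\Hom_\He(E_\chi,\R^\C)\otimes A^k(E_\chi), \]
with automorphisms of $\B$ acting on the first factors. Each number $\dim\Omega^p_I(E_\chi)$ is upper semicontinuous in $s$. Their sum with weights $\chi(1)$ is the constant $\dim\Omega^p_I(\He_s)$, so each of them is constant. By Proposition~\ref{prop:resolution}, $\dim A^k(E_\chi)$ is constant too. The displayed formula for the thin building shows that its value at $s=0$ is $a_{k,\chi}$.
\end{proof}

\section{An obstruction to generation by $\mT$-stability}\label{sec:generation}

\subsection{An inequality preserved by the three operations}

We use two results of Amini and Piquerez. The first is that homologically smooth fans form a $\mT$-stable class~\cite[Theorem~1.3]{AP-smooth}. The second concerns the tropical modification $\widetilde\Sigma$ of a homologically smooth fan $\Sigma$ along a divisor $\Delta$~\cite[Theorem~4.1 and Section~5.1]{AP-smooth}. If $\Delta$ is empty, then $\widetilde\Sigma\simeq\Sigma$. Otherwise, there are exact sequences
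\begin{equation}\label{eq:modification}
0\to\SF^\Delta_{p-1}(\cz)\to\SF^{\widetilde\Sigma}_p(\cz)\to\SF^\Sigma_p(\cz)\to0.
\end{equation}

For a tropical fan $\Sigma$ of dimension $d$ and for $0\leq k\leq d$, put
\[ n(\Sigma)=\dim\SF_1(\cz),\qquad\beta_k(\Sigma)=\max\bigl\{\dim\SF_d(\sigma)\bigm|\dim\sigma\geq d-k\bigr\}. \]
In particular, $\beta_d(\Sigma)=\dim\SF_d(\cz)$. A cone in a subdivision of $\Sigma$ has the same space $\SF_d$ as the smallest cone of $\Sigma$ containing it. Hence these numbers are invariant under subdivision, and depend only on the support up to $\R$-linear isomorphism.

\begin{prop}\label{prop:inequality}
Let $d\geq2$ and $C\geq0$. Let $\mathscr G$ be a class of homologically smooth fans whose members of dimension $d$ satisfy $\beta_d\leq C$. Then every fan of dimension $d$ in $\langle\mathscr G\rangle$ satisfies
\begin{equation}\label{eq:inequality}
\beta_d\ \leq\ C+\max_{0<k<d}\beta_k\beta_{d-k}+(n-d)\,\beta_{d-1}.
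\end{equation}
\end{prop}

\begin{proof}
Consider the homologically smooth fans which either satisfy~\eqref{eq:inequality} or have dimension different from $d$. This class contains $\mathscr G$, since $n\geq d$ for a fan of dimension $d$. We show that it is $\mT$-stable. Stellar subdivisions, their inverses, and products with a point do not change the support.

Let $\Sigma=\Sigma_1\times\Sigma_2$, with factors of dimensions $k$ and $d-k$, where $0<k<d$. Then $\SF_d(\sigma_1\times\sigma_2)=\SF_k(\sigma_1)\otimes\SF_{d-k}(\sigma_2)$. Taking one of the two cones to be $\cz$ and the other a facet, we get $\beta_d(\Sigma)\leq\beta_k(\Sigma)\beta_{d-k}(\Sigma)$.

Finally, let $\widetilde\Sigma$ be the modification along a nonempty divisor $\Delta$ of a $d$-dimensional fan $\Sigma$ in the class. Put $b=\dim\SF^\Delta_{d-1}(\cz)$. By~\eqref{eq:modification},
\[ n(\widetilde\Sigma)=n(\Sigma)+1\qquad\text{and}\qquad\beta_d(\widetilde\Sigma)=\beta_d(\Sigma)+b. \]
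The facets containing the new ray of $\widetilde\Sigma$ are those lying over the facets of $\Delta$. So the space $\SF_d$ of this ray has dimension $b$, and $\beta_{d-1}(\widetilde\Sigma)\geq b$. For each $\sigma\in\Sigma$, the space $\SF_d$ of the graph over $\sigma$ projects onto $\SF_d(\sigma)$. So $\beta_k(\widetilde\Sigma)\geq\beta_k(\Sigma)$ for all $k$. The right side of~\eqref{eq:inequality} therefore grows by at least $b$.
\end{proof}

\subsection{Symplectic buildings}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Let $\B$ be the flag complex of nonzero isotropic subspaces of a symplectic space $\Fq^{2d}$, with $q\geq3$. It has type $C_d$, and all its parameters equal $q$. For an $I$-residue $\Rs$, Proposition~\ref{prop:local} and Poincaré duality for $\Sigma_\Rs$ give
\[ \dim\SF_d(\sigma_\Rs)=\dim H^\BM_{0,|I|}(\Sigma_\Rs). \]
By (B4), this is $q^{\len(w_I)}$, where $w_I$ is the longest element of $W_I$. We have $\len(w_I)\leq|I|^2$, with equality for $I=S$. Hence
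\[ \beta_d=q^{d^2}\qquad\text{and}\qquad\beta_k\leq q^{k^2}. \]

We now bound $n=\dim\Hom_\He(V,\R^\C)$. Let the vertices of type $1$ be the points of $\mathbb P^{2d-1}(\Fq)$. Put $I=S\setminus\{1\}$, and let $e_I\in\He_I$ be the idempotent that averages over $I$-residues. Then $e_I\R^\C$ is the space of functions on points, and $e_IV=\R\varpi_1$. The vector $\varpi_1$ generates $V$, because
\[ (1-e_1)\varpi_1=\alpha_1,\qquad(1-e_j)\alpha_i=-\gamma_{ij}\alpha_j\quad\text{for }j\neq i, \]
and the diagram is connected. So evaluation at $\varpi_1$ embeds $\Hom_\He(V,\R^\C)$ into $e_I\R^\C$.

Consider the operator $(Pf)(a)=\sum_{a'\perp a}f(a')$ on functions on points. Whether the points of two chambers are orthogonal depends only on their Weyl distance, so $P$ is given by an element of $e_I\He e_I$. This element acts on the line $e_IV$ by a scalar. Therefore $n$ is at most the dimension of an eigenspace of $P$.

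Write $[r]=(q^r-1)/(q-1)$. The symmetric operator $P$ has trace $[2d]$ and acts on constants by $[2d-1]$. On functions with sum zero, its square is $[2d-1]-[2d-2]=q^{2d-2}$. So it has there the eigenvalues $\pm q^{d-1}$, with multiplicities $\frac12([2d]-1\pm q^d)$. Since $q\geq3$ and $d\geq2$, we get
\[ n\leq\frac12\Bigl(\frac{q^{2d}-q}{q-1}+q^d\Bigr)\leq\Bigl(\frac34+\frac16\Bigr)q^{2d-1}=\frac{11}{12}\,q^{2d-1}. \]

Suppose that some member of $\langle\mathscr G\rangle$ has support linearly isomorphic to that of $\Sigma(d,q)$. For $0<k<d$, we have $k^2+(d-k)^2\leq(d-1)^2+1$. So Proposition~\ref{prop:inequality} gives
\[ q^{(d-1)^2}\Bigl(\frac1{12}\,q^{2d-1}-q+d\Bigr)\leq C. \]
The term in parentheses is at least $q^3/12-q+2$, which is positive for $q\geq3$. In case~(1) we can take $C=0$, a contradiction. In case~(2), $C$ is fixed and the left side tends to infinity with $q$.
\end{proof}

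\section{Examples}\label{sec:examples}

\subsection{Projective spaces}

Let $\B$ be the flag complex of proper nonzero subspaces of $\Fq^{d+1}$, and let $X$ be the set of points of the projective space. For a subspace $F$, let $\mathbf e_F\in\R^X/\R(1,\dots,1)$ be the indicator vector of its points. If $F'\subset F''$ has codimension two, then
\[ \sum_{F'\subsetneq F\subsetneq F''}\mathbf e_F=q\,\mathbf e_{F'}+\mathbf e_{F''}. \]
Since $(q+1)\gamma_{i,i+1}=\sqrt q$, the vectors $q^{-(\dim F)/2}\mathbf e_F$ satisfy~\eqref{eq:wall}. We get a surjection $N_\R\to\R^X/\R(1,\dots,1)$. As in the previous proof, $M_\R$ embeds into $\R^X$. Its image is orthogonal to the constants, because $V$ is spanned by the vectors $\alpha_i\in(1-e_i)V$. So the surjection is an isomorphism, and it identifies $\Sigma_\B$ with the Bergman fan of the projective geometry.

\subsection{Generalized quadrangles}

Let $\B$ be a thick generalized quadrangle of order $(s,t)$. Then $(s+1)(t+1)\gamma_{12}^2=s+t$, and~\eqref{eq:wall} identifies $M_\R$ with the eigenspace of the collinearity graph for the eigenvalue $s-1$. Its dimension is classical~\cite{PT09}. The tropical Betti numbers $\dim\SF^p(\cz)$, for $p=0,1,2$, are
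\[ 1,\qquad\frac{st(s+1)(t+1)}{s+t},\qquad s^2t^2. \]
For $s=t=3$, we get a Kähler fan in $\R^{24}$ with $80$ rays and $160$ facets. Its Chow groups have dimensions $1,56,1$. It has $\beta_2=81$, whereas the right side of~\eqref{eq:inequality} with $C=0$ is $9+22\cdot3=75$.

\subsection{Homologically smooth fans which are not Kähler}

The choice of the reflection module matters in Theorem~\ref{thm:kahler}. Let $\B$ be a thick generalized hexagon of order $(s,t)$, and replace $\gamma=\gamma_{12}$ by the smaller positive number
\[ \gamma'=\sqrt{\frac{s+t-\sqrt{st}}{(s+1)(t+1)}}. \]
This replaces $V$ by the other two dimensional simple module of $\He$. Section~\ref{sec:fan} and Propositions~\ref{prop:resolution}, \ref{prop:duality} and~\ref{prop:comparison} use only that the Gram matrix is positive definite with nonpositive entries off the diagonal, that the braid relations hold, and that the squares of these entries are rational. They thus produce a second fan $\Sigma'_\B$, which is positively weighted, quasi-projective and homologically smooth.

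Embed the original module $V$ isometrically in $\R^\C$, and let $f_1,f_2$ be the images of $\varpi_1,\varpi_2$, scaled to unit length. They are orthogonal to the constants, and $\langle f_1,f_2\rangle=\gamma$. The function $f=x_1f_1+x_2f_2$ is conewise linear on $\Sigma'_\B$. For this fan $\int x_1^2=\int x_2^2=-\gamma'$, so
\[ (f,\ell)=0\qquad\text{and}\qquad(f,f)=2(\gamma-\gamma')>0. \]
Hence $\Sigma'_\B$ violates the Hodge--Riemann relations, as the fan of~\cite{BH17} does. Every finite thick generalized hexagon is thus the link of two homologically smooth fans, exactly one of which is Kähler.

\end{document}
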